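\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\ETR}{\mathsf{ETR}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\KDT}{\mathsf{KDT}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ok}{\mathcal{O}_\kappa}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Ad}{\mathbb{A}}

\title[K\"onig's and Menger's theorems for uncountable graphs]{The strength of K\"onig's duality theorem and Menger's theorem for uncountable graphs}
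\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"onig's duality theorem for countable bipartite graphs is equivalent to Arithmetical Transfinite Recursion. We determine the strength of its uncountable form, due to Aharoni, and of the infinite Menger theorem of Aharoni and Berger. Over G\"odel--Bernays set theory with global choice, with or without power set, each of these theorems for class-sized graphs is equivalent to the existence of least fixed points of positive elementary operators. In particular, neither follows from transfinite recursion. The same equivalences hold at every uncountable regular cardinal $\kappa$ in Shore's reverse mathematics of the uncountable. We also show that every $\kappa$-computable instance of Menger's theorem has a solution which is hyperelementary in the universal inductive set, and that this bound is optimal even for K\"onig covers of forests.
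\end{abstract}

\maketitle

\section{Introduction}

A bipartite graph of any size has a matching and a cover which fit together exactly, in that the cover consists of one vertex from each edge of the matching. What does it take to construct such a pair? Does it take more when the graph is uncountable, or when edges are replaced by paths, as in Menger's theorem?

For countable graphs, reverse mathematics answers the first question. K\"onig's duality theorem was proved for such graphs by Podewski and Steffens \cite{ps76}. Aharoni, Magidor, and Shore \cite{ams92} showed that it implies Arithmetical Transfinite Recursion ($\ATR_0$), and Simpson \cite{sim94} showed that $\ATR_0$ proves it. Menger's theorem for countable graphs is due to Aharoni \cite{a87}, and Shafer \cite{shafer12} proved it in $\Pi^1_1$-$\CA_0$.

Both theorems hold in all cardinalities, by work of Aharoni \cite{a84} and of Aharoni and Berger \cite{ab09}; the latter settled a conjecture of Erd\H{o}s. The uncountable cases required new methods. To ask whether they also require stronger principles, we need a framework other than second-order arithmetic, and we consider two. Shore \cite{shore10,shore13} proposed replacing $\omega$ by an uncountable cardinal $\kappa$ and Turing reducibility by $\kappa$-reducibility. He developed the analogs of the weaker systems, leaving open what happens at the level of $\ATR_0$, where K\"onig's duality theorem lies. Alternatively, one can replace numbers and sets by sets and classes, and work over G\"odel--Bernays set theory ($\GBC$). There the counterpart of $\ATR_0$ is Elementary Transfinite Recursion ($\ETR$); see \cite{hw18}.

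The construction in \cite{ams92} carries over to both settings and gives transfinite recursion as a lower bound. The known proofs give no comparable upper bound, since they choose maximal objects among classes and divide into cases according to whether a class is stationary. To our knowledge, the strength of both theorems has remained open, even for graphs of size $\aleph_1$. We show that it is given by the principle $\LFP$, which asserts that every positive elementary operator has a least fixed point:
\begin{quote}
For class graphs, K\"onig's duality theorem and Menger's theorem are each equivalent to $\LFP$ (Theorem \ref{thm:main}). The same holds in Shore's setting at every uncountable regular cardinal (Corollary \ref{cor:ideals}).
\end{quote}
In arithmetic, $\LFP$ amounts to $\Pi^1_1$-$\CA_0$. In our settings too it is strictly stronger than transfinite recursion, so the direct analog of Simpson's theorem is false (Corollary \ref{cor:ETR}). We also determine how complicated solutions have to be. Let $\Ok$ be the universal inductive subset of $L_\kappa$, which plays the role of Kleene's $\mathcal{O}$.
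\begin{quote}
Every $\kappa$-computable instance of Menger's theorem has a solution hyperelementary in $\Ok$. There is a $\kappa$-computable forest such that $\Ok$ is first-order definable from each of its K\"onig covers (Theorem \ref{thm:degrees}).
\end{quote}
By contrast, Gandy's basis theorem gives every computable bipartite graph on $\omega$ a K\"onig cover whose hyperdegree is strictly below that of $\mathcal{O}$.

Sections \ref{sec:covers} and \ref{sec:stages} prove the lower bound. We use a K\"onig cover to evaluate a circular definition, and keep the part of the evaluation which is well-founded. Sections \ref{sec:waves}--\ref{sec:upper} prove the upper bound. They contain a complete proof of the Aharoni--Berger theorem which does not use stationary sets. The only graph-theoretic result we assume is Menger's theorem for finite graphs.

\section{Background}

\subsection{Second-order set theory}

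A formula is \emph{elementary} if it quantifies only over sets. It may have set and class parameters. Our base theory is $\GBC^-$, G\"odel--Bernays set theory without power set, as in \cite{hw18}. Besides extensionality, foundation, pairing, union, and infinity, it asserts that elementary formulas define classes, that separation and replacement hold for classes, and that there is a bijection between $\Ord$ and the universe $\VV$. We fix such a bijection and use the resulting \emph{global well-ordering} for all choices. Adding power set gives $\GBC$. We work in $\GBC^-$ in sections \ref{sec:covers}--\ref{sec:upper}.

In $\GBC^-$ we may define a sequence of \emph{sets} by elementary recursion along $\Ord$, and we may prove elementary statements by induction along any well-founded class relation. A class relation is well-founded if and only if no set is an infinite descending sequence in it. Hence well-foundedness is an elementary property. The principle $\ETR$ asserts that sequences of \emph{classes} may be defined by elementary recursion along class well-orderings.

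For a class $X$, we write $X_e = \{x : (e,x) \in X\}$ and $\dom(X) = \{e : X_e \neq \emptyset\}$. We write $Z+a$ for $Z \cup \{a\}$.

\begin{defn}
$\LFP$ is the following scheme. If $\phi(z,X)$ is elementary and $X$ occurs only positively in it, then there is a class $I$ such that $I = \{z : \phi(z,I)\}$, and $I \subseteq Y$ whenever $\{z : \phi(z,Y)\} \subseteq Y$.
\end{defn}

Sato \cite{sato14,sato15} studied this principle in class theory, where it is strictly stronger than $\ETR$.

\subsection{Graphs and webs}

All graphs may be proper classes. Bipartite graphs come with a bipartition. A \emph{K\"onig cover} of a graph is a pair $(C,M)$ such that $M$ is a class of pairwise disjoint edges, $C$ consists of exactly one vertex from each edge in $M$, and every edge has an endpoint in $C$.

A \emph{web} is a directed graph together with two classes of vertices $A$ and $B$. \emph{Paths} are finite and directed, do not repeat vertices, and may consist of a single vertex. \emph{Disjoint} means vertex-disjoint. We write $V(P)$ for the vertices of a path $P$, and $V(W)$ for the vertices on a class $W$ of paths. A \emph{solution} to a web is a class $W$ of pairwise disjoint paths from $A$ to $B$, together with a class which consists of exactly one vertex from each path in $W$ and meets every path from $A$ to $B$.

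\begin{defn}
$\KDT$ states that every bipartite graph has a K\"onig cover. $\MT$ states that every web has a solution.
\end{defn}

By directing all edges from one side to the other, we see that $\MT$ implies $\KDT$.

\section{K\"onig covers and circular definitions} \label{sec:covers}

An elementary formula $\chi(z,X)$ can be read as a circular definition ``$z \in X$ if and only if $\chi(z,X)$''. Such a definition may have no solution. Following Kripke \cite{kripke75}, we look for partial solutions instead.

\begin{defn}
Given classes $J^+$ and $J^-$, let $\chi^+$ be obtained from $\chi$ by replacing each positive occurrence of $t \in X$ by $t \in J^+$, and each negative occurrence by $t \notin J^-$. Let $\chi^-$ be $(\neg\chi)^+$. We say that $(J^+,J^-)$ is a \emph{closed pair} for $\chi$ if $J^+ \cap J^- = \emptyset$ and for all $z$,
\[ \chi^+(z) \rightarrow z \in J^+ \qquad \text{and} \qquad \chi^-(z) \rightarrow z \in J^-. \]
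$\CP$ is the scheme asserting that every elementary $\chi$ has a closed pair.
\end{defn}

\begin{prop} \label{prop:LFP_CP}
$\LFP$ implies $\CP$.
\end{prop}
\begin{proof}
The operator $(J^+,J^-) \mapsto (\{z : \chi^+(z)\},\{z : \chi^-(z)\})$ is positive. Let $(J^+,J^-)$ be its least fixed point. Passing from $(J^+,J^-)$ to $(\VV \setminus J^-,\VV \setminus J^+)$ turns $\chi^+$ into $\neg\chi^-$ and $\chi^-$ into $\neg\chi^+$, so the latter pair is a fixed point as well. Therefore $J^+ \subseteq \VV \setminus J^-$.
\end{proof}

Aharoni, Magidor, and Shore \cite{ams92} showed how a K\"onig cover of a well-founded tree can evaluate a formula, provided that each subformula is attached twice. Goh \cite[section 9]{goh19} ran their construction along ill-founded orderings. In that case different copies of one tree may receive different values, and he tested the copies for agreement. We apply that test to the trees obtained by unfolding a circular definition.

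\begin{thm} \label{thm:KDT_CP}
For each elementary $\chi$ there is a forest, elementary in the parameters of $\chi$, such that a closed pair for $\chi$ is elementary in any of its K\"onig covers (and those parameters). Hence $\KDT$ implies $\CP$.
\end{thm}
\begin{proof}
We may assume that $\chi$ is built from atomic formulas using only the operations $\neg(\alpha \land \beta)$ and $\neg\forall v\,\alpha$. The usual translation into this form preserves $\chi^+$ and $\chi^-$ up to equivalence. Let $\overline{\chi}$ be $\neg(\chi \land \chi)$.

A \emph{sentence} is a subformula of $\overline{\chi}$ with sets substituted for its free variables, an expression $a \in X$, or the symbol $\bot$. We define the \emph{children} of a sentence as follows:
\begin{itemize}
\item the children of $\neg(\alpha \land \beta)$ are $\alpha$ and $\beta$;
\item the children of $\neg\forall v\,\alpha(v)$ are all of the sentences $\alpha(a)$;
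\item the only child of $a \in X$ is $\overline{\chi}(a)$;
\item the only child of a true atomic sentence without $X$ is $\bot$;
\item false atomic sentences without $X$ have no children, and neither does $\bot$.
\end{itemize}
The vertices of our forest are the sequences $\langle \sigma_0,(\sigma_1,i_1),\dots,(\sigma_n,i_n) \rangle$ in which each $\sigma_{k+1}$ is a child of $\sigma_k$ and each $i_k$ is $0$ or $1$. The \emph{label} of this vertex is $\sigma_n$. Each vertex is joined to its immediate extensions. The parity of $n$ gives a bipartition.

Let $(C,M)$ be a K\"onig cover. Call a vertex \emph{honest} unless it lies in $C$ and is matched to its immediate predecessor. Say that a sentence is \emph{accepted} if every honest vertex with that label lies in $C$, and \emph{rejected} if none does. No sentence $\sigma$ is both, because the root $\langle \sigma \rangle$ is honest. We claim that:
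\begin{enumerate}
\item if some child of $\sigma$ is rejected, then $\sigma$ is accepted;
\item if every child of $\sigma$ is accepted, then $\sigma$ is rejected.
\end{enumerate}
Let $t$ be an honest vertex with label $\sigma$. Suppose that $t \notin C$ and that $\tau$ is a child of $\sigma$. Both immediate extensions of $t$ with label $\tau$ lie in $C$. At most one of them is matched to $t$, so one of them is honest, and $\tau$ is not rejected. This proves (1). Suppose instead that $t \in C$. Then $t$ is matched to an immediate extension $s$. We have $s \notin C$, so $s$ is honest and its label is not accepted. This proves (2).

Let $J^+$ (respectively $J^-$) be the class of $a$ such that $a \in X$ is accepted (respectively rejected). By (1), (2), and induction on the finitely many subformulas $\alpha$ of $\chi$, an instance of $\alpha$ is accepted if $\alpha^+$ holds, and rejected if $\alpha^-$ holds. So if $\chi^+(a)$ holds, then $\chi(a)$ is accepted, $\overline{\chi}(a)$ is rejected, and $a \in J^+$. In the same way, $\chi^-(a)$ implies that $a \in J^-$.
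\end{proof}

\section{An analog of the stage comparison theorem} \label{sec:stages}

Sato \cite{sato15} showed that in class theory, least fixed points can be extracted from arbitrary fixed points. The ingredients are stage comparison (see \cite{mos74}) and the fact that well-foundedness is elementary. We follow that strategy, starting from closed pairs. We attach a jump hierarchy to the stages, because we will need it for the upper bound.

Fix a class $G$ which codes the global well-ordering and all class parameters under discussion. The \emph{jump} $X'$ of a class $X$ is the class of pairs $(s,x)$, where $s = (k,\phi,p)$, $k \in \{0,1\}$, $\phi$ is a $\Sigma_1$ formula with predicates for $X$ and $G$, and $\phi(x,p)$ has truth value $k$. The jump is nonempty and is elementary in $X$ and $G$. If $\bar{s}$ is obtained from $s$ by changing $k$, then $(X')_{\bar{s}}$ is the complement of $(X')_s$. There is a fixed $s_0$ such that $(X')_{s_0} = X$ for all $X$. In this section $s$ ranges over triples as above.

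\begin{defn}
Let $\psi(e,X)$ be elementary and positive in $X$. A class $H$ of pairs is a \emph{$\psi$-hierarchy} if there is a prewellordering $\preceq$ of $\dom(H)$ such that for each $e \in \dom(H)$, writing $H^e = \{(d,x) \in H : d \prec e\}$, we have
\[ H_e = (H^e)' \qquad \text{and} \qquad \{d : \psi(d,H^e)\} = \{d : d \preceq e\}. \]
It is \emph{complete} if $\psi(e,H)$ implies that $e \in \dom(H)$.
\end{defn}

Note that $H^e = (H_e)_{s_0}$, and that $d \prec e$ if and only if $d \in \dom(H^e)$. So $\preceq$ can be read off from $H$, and being a $\psi$-hierarchy is an elementary property.

If $H$ is a $\psi$-hierarchy, then $\psi(d,H)$ holds for all $d \in \dom(H)$ by positivity. It follows that
\[ \widehat{H} = H \cup \{(e,x) : e \notin \dom(H),\ \psi(e,H),\ x \in H'\} \]
is a $\psi$-hierarchy, in which any new elements form a single top level.

\begin{lem} \label{lem:compare}
Of any two $\psi$-hierarchies, one is the restriction of the other to an initial segment of its domain.
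\end{lem}
\begin{proof}
Given $H$ and $K$, let $D$ be the class of $e \in \dom(H) \cap \dom(K)$ such that $H^e = K^e$. Suppose that $e \in D$ and $d \preceq_H e$. If $d \prec_H e$, then $H_d = K_d$, so $d \in D$. Otherwise $\psi(d,K^e)$ holds and $d \notin \dom(K^e)$, so $K^d = K^e = H^e = H^d$, and again $d \in D$. By symmetry, $D$ is an initial segment of both domains. Let $L$ be the common restriction of $H$ and $K$ to $D$.

Suppose that $e$ is minimal in $\dom(H) \setminus D$ and $f$ is minimal in $\dom(K) \setminus D$. Then $H^e = L = K^f$. Since $\psi(e,L)$ holds, $e \preceq_K f$. As $e \notin D$, we get $K^e = L$. But then $e \in D$. So $D$ is one of the two domains.
\end{proof}

\begin{thm} \label{thm:hierarchy}
Assume $\CP$. For every positive elementary $\psi$ there is a complete $\psi$-hierarchy. It is elementary in $G$ and any closed pair for a suitable formula.
\end{thm}
\begin{proof}
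Let $(J^+,J^-)$ be a closed pair for the formula
\[ \exists e,d,x\ [z = (e,(d,x)) \ \land\ \neg\psi(e,X_d) \ \land\ x \in (X_d)']. \]
Say that $d$ is \emph{decided} if $J^-_d$ is the complement of $J^+_d$. Every set which is not a pair lies in each $J^-_e$. We also have the following, for all $e$, $d$, and $x$:
\begin{enumerate}
\item If $d$ is decided, then $(d,x)$ lies in $J^+_e$ if $\neg\psi(e,J^+_d)$ and $x \in (J^+_d)'$, and lies in $J^-_e$ otherwise.
\item If $\psi(e,J^+_d)$ holds, then $(d,x) \in J^-_e$. This uses that $\psi$ is positive.
\end{enumerate}

We claim that if $H$ is a $\psi$-hierarchy and $e \in \dom(H)$, then $e$ is decided and $J^+_e = H^e$. Assume this for all $d \prec e$, and let $c$ be any set outside $\dom(H^e)$. For $d \prec e$, $\psi(c,H^d)$ fails. So by (1), $(d,x)$ lies in $J^+_c$ if $x \in H_d$, and in $J^-_c$ otherwise. Taking $c = e$, we see that all pairs $(d,x)$ with $d \prec e$ are placed correctly. For arbitrary $c \notin \dom(H^e)$ we have obtained $H^e \subseteq J^+_c$. Since $\psi(e,H^e)$ holds, so does $\psi(e,J^+_c)$. By (2), every pair $(c,x)$ lies in $J^-_e$. This proves the claim.

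Now let $H$ be the union of the classes $\widehat{J^+_e}$, over all $e$ such that $J^+_e$ is a $\psi$-hierarchy. By Lemma \ref{lem:compare}, $H$ is a $\psi$-hierarchy. If it is not complete, take $e \in \dom(\widehat{H}) \setminus \dom(H)$. The claim, applied to $\widehat{H}$, gives $J^+_e = H$. Then $\widehat{H} \subseteq H$, a contradiction.
\end{proof}

\begin{cor} \label{cor:stages}
Assume $\CP$, and let $\phi(z,X)$ be positive elementary. Then $\phi$ has a least fixed point $I$, and there is a prewellordering $\preceq$ of $I$ such that $\phi(e,\{d : d \prec e\})$ holds for all $e \in I$. In particular, $\KDT$ implies $\LFP$.
\end{cor}
\begin{proof}
Let $I$ be the domain of a complete hierarchy for $\phi(e,\dom(X))$. By completeness and positivity, $I$ is a fixed point. By induction along $\preceq$, it is contained in every $Y$ such that $\{z : \phi(z,Y)\} \subseteq Y$.
\end{proof}

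Simpson's proof of K\"onig's duality theorem in $\ATR_0$ \cite{sim94} only considers matchings which lie in a fixed $\omega$-model of $\Sigma^1_1$ choice, and Shafer \cite{shafer12} uses $\omega$-models in a similar way. We now build the collection of classes which will serve this purpose for us.

Given a hierarchy $H$, an \emph{index} is a pair $(d,s)$ with $d \in \dom(H)$. It names the class $(H_d)_s$. Let $\M$ be the collection of all named classes, and let $\M_e$ consist of those with an index $(d,s)$ such that $d \prec e$. We well-order the indices first by $\preceq$ and then by the global well-ordering. Quantification over $\M$ is elementary in $H$. Quantification over $\M_e$, and the ordering of its indices, are elementary in $H^e$ and $G$.

\begin{prop} \label{prop:model}
Assume $\CP$, and let $\eta(x,y,Y)$ be elementary in $G$. There is a hierarchy $H$ such that:
\begin{enumerate}
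\item[(M1)] $\M$ contains $G$ and is closed under elementary definitions.
\item[(M2)] Each $H^e$ lies in $\M$, and every subset of $\dom(H)$ has a strict upper bound. Hence every family of classes which is named by a set of indices is coded by a member of $\M$.
\item[(M3)] For every $y$, if $\forall x\,(\exists Y \in \M)\,\eta(x,y,Y)$, then there is some $e$ such that $\M_e$ satisfies \textup{(M1)} and $\forall x\,(\exists Y \in \M_e)\,\eta(x,y,Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
Obtain $\eta^\ast$ from $\eta$ by replacing positive occurrences of $t \in Y$ by $(d,(s,t)) \in X$, and negative ones by $(d,(\bar{s},t)) \notin X$. Then $\eta^\ast$ is positive in $X$. If $X$ is a hierarchy and $d \in \dom(X)$, it is equivalent to $\eta(x,y,(X_d)_s)$. Let $\psi(e,X)$ say that either
\begin{itemize}
\item $e = (0,u)$ for some set $u \subseteq \dom(X)$, or
\item $e = (1,y)$ and $\forall x\,(\exists d \in \dom(X))\,\exists s\ \eta^\ast$.
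\end{itemize}
Let $H$ be a complete $\psi$-hierarchy. Each set $u \subseteq \dom(H)$ is strictly bounded by $(0,u)$. In particular, $\dom(H)$ is nonempty and has no maximal element.

Consider any nonempty initial segment of $\dom(H)$ with no maximal element. The classes named at each level are closed under complementation, and include those defined by atomic formulas in $G$ and in classes from lower levels. If two relations are named below level $e$, then their conjunctions and projections are $\Sigma_1$ in $H^e$, so they are named at level $e$. By induction on formulas, the classes named in the initial segment satisfy (M1). This proves (M1), and (M2) follows since $H^e = (H_e)_{s_0}$.

Under the hypothesis of (M3), $e_0 = (1,y)$ lies in $\dom(H)$ by completeness. Then $\psi(e_0,H^{e_0})$ holds, so $\M_{e_0}$ contains the required witnesses. Let $e_{n+1} = (0,\{e_n\})$, and let $e$ be a minimal strict upper bound of $\{e_n : n \in \omega\}$. There is no maximal element below $e$, so $\M_e$ is as required.
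\end{proof}

\section{Waves} \label{sec:waves}

From now until Theorem \ref{thm:upper}, we fix a web. We may assume that no edge enters $A$. Indeed, every path from $A$ to $B$ has a final segment from $A$ to $B$ which uses no such edge, so a solution to the web without these edges is a solution to the original web.

Waves are the basic objects in \cite{a87} and \cite{ab09}. We use a variant which records a region of the graph along with the paths. For a class $R$ of vertices, let $\partial R$ be the class of vertices outside $R$ with an in-neighbor in $R$. Note that $\partial R \cap A = \emptyset$.

\begin{defn}
If $Y \cap R = \emptyset$, a \emph{linkage in $R$ onto $Y$} is a class of pairwise disjoint paths which start in $A$, whose last vertices are exactly the elements of $Y$, and whose other vertices lie in $R$.

Let $Z$ be a class of vertices. A \emph{$Z$-wave} is a pair $(R,W)$ such that $R \cap B = \emptyset$, $W$ is a linkage in $R$ onto $\partial R \setminus Z$, and $V(W) \cap Z = \emptyset$. A \emph{spare path} for this $Z$-wave is a path which starts in $A$ and lies in $R \setminus (Z \cup V(W))$.
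\end{defn}

We think of $Z$ as having been deleted from the graph, although we allow $R$ to meet $Z$. For any $Z$-wave $(R,W)$,
\begin{equation} \label{eq:out}
\text{every out-neighbor of a vertex of } R \text{ lies in } R \cup V(W) \cup Z.
\end{equation}

Our first lemma is a version of the ``arrow'' operation of \cite{ab09}. Suppose that $(R_i,W_i)$ is a $Z_i$-wave for each $i$ in a well-ordered class with first element $0$, and that $Z_i \subseteq Z_j$ for $i < j$. Let $R = \bigcup_i R_i$. The \emph{level} $\ell(v)$ of a vertex $v$ is the least $i$, if any, such that $v \in R_i \cup V(W_i)$. Call $v$ \emph{active} if $v \in V(W_{\ell(v)})$. For active $v \notin A$, let $\pi(v)$ be the predecessor of $v$ on its path in $W_{\ell(v)}$.

\begin{lem} \label{lem:union}
In this situation:
\begin{enumerate}
\item $\pi$ is injective, and its values are active and lie in $R$.
\item For each active $v$, iterating $\pi$ traces out (backwards) a path $P_v$ from $A$ to $v$. If $v \neq w$ are active and are not values of $\pi$, then $P_v$ and $P_w$ are disjoint.
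\item Every vertex in $\partial R \cap \bigcup_i V(W_i)$ is active and is not a value of $\pi$. This includes every vertex in $\partial R \setminus \bigcup_i Z_i$.
\end{enumerate}
In particular, if every $Z_i$ equals $Z$, then $(R,\{P_v : v \in \partial R \setminus Z\})$ is a $Z$-wave. We call it the \emph{union} of the given waves. Its paths only use edges of the $W_i$, and they meet $R_0$ only in $V(W_0)$.
\end{lem}
\begin{proof}
First observe that if $\pi(v) \in R_i$, then $\ell(v) \leq i$. Otherwise $v \notin Z_i$, because $W_{\ell(v)}$ avoids $Z_{\ell(v)} \supseteq Z_i$, and then \eqref{eq:out} gives $\ell(v) \leq i$ after all. As $\pi(v) \in R_{\ell(v)}$, it follows that $\ell(v)$ is the least $i$ such that $\pi(v) \in R_i$.

Hence $\pi(v)$ determines $\ell(v)$, and therefore determines $v$. Let $u = \pi(v)$. Clearly $\ell(u) \leq \ell(v)$. If equality holds, then $u$ is active. If not, then $u \notin R_{\ell(u)}$ by our observation, so again $u$ is active. This proves (1).

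If $\pi$ could be iterated forever, the levels would eventually be constant, and we would be moving backwards along a single finite path. So the iteration reaches $A$. Disjointness follows from injectivity. This proves (2). For (3), a vertex outside $R$ which has a level must be active, and it is not a value of $\pi$ by (1).
\end{proof}

Our second lemma packages the usual augmenting path argument.

\begin{lem} \label{lem:exchange}
Let $P$ be a spare path for a $Z$-wave $(R,W)$. There is a $Z$-wave $(R',W')$, elementary in the given data, such that $V(P) \subseteq R' \subseteq R \setminus Z$ and $V(W') \subseteq V(W)$, and such that for each $q \in \partial R' \cap Z$:
\begin{enumerate}
\item some linkage in $R'$ onto $(\partial R' \setminus Z)+q$ differs from $W'$ by finitely many paths;
\item some linkage in $R \setminus Z$ onto $(\partial R \setminus Z)+q$ differs from $W$ by finitely many paths.
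\end{enumerate}
\end{lem}
\begin{proof}
For $u,u' \in R \setminus Z$, write $u \rightsquigarrow u'$ if there is an edge $(u,v)$ such that either $u' = v \notin V(W)$, or $u'$ comes strictly before $v$ on a path in $W$. Let $a$ be the first vertex of $P$, and let $R'$ consist of the vertices reachable from $a$ by finitely many $\rightsquigarrow$-steps. Then $V(P) \subseteq R'$, and $R'$ meets each path in $W$ in a proper initial segment, possibly empty.

For each path in $W$ which meets $R'$, put into $W'$ its initial segment up to and including its first vertex outside $R'$. If $v \in \partial R' \setminus Z$, then $v \in V(W)$, by \eqref{eq:out} and the definition of $R'$. All earlier vertices on its path then lie in $R'$. So $(R',W')$ is a $Z$-wave, and
\begin{equation} \label{eq:trace}
V(W) \cap (R' \cup \partial R') = V(W').
\end{equation}

Given $q$, take $a = u_0 \rightsquigarrow \dots \rightsquigarrow u_n$ such that $(u_n,q)$ is an edge, and let $(u_k,v_k)$ witness the $k^{\text{th}}$ step. Let $P_1,\dots,P_m$ be the paths in $W'$ which contain some $v_k$. Consider the finite graph formed by these paths, the edges $(u_k,v_k)$, and $(u_n,q)$. It is disjoint from the other paths in $W'$, and all of its edges start in $R'$. Its \emph{sources} are $a$ and the first vertices of the $P_j$. Its \emph{sinks} are $q$ and the last vertices of the $P_j$.

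Suppose that a set $C$ of at most $m$ vertices separates the sources from the sinks. Then $C$ consists of one vertex from each $P_j$. We show by induction that each $u_k$ can be reached from a source while avoiding $C$. This is clear for $u_0$, and for $u_{k+1}$ if $v_k \notin V(W)$. If $v_k$ lies on $P_j$, it cannot come after the vertex of $C$ on $P_j$, since otherwise we could reach a sink. So $u_{k+1}$ comes strictly before that vertex, and can be reached along $P_j$. It follows that $q$ can be reached, a contradiction.

By the finite Menger theorem, there are $m+1$ disjoint paths from the sources to the sinks. Substituting them for $P_1,\dots,P_m$ proves (1). By \eqref{eq:trace}, we may then add back the parts of $W$ which are missing from $W'$. This proves (2).
\end{proof}

\begin{defn}
Fix a coded collection of classes which contains the web and satisfies (M1). For a set $Z$ of vertices, let $\Sp(Z)$ be the class of last vertices of spare paths for $Z$-waves in the collection. A vertex $y \notin Z$ is \emph{$Z$-covered} if $y \in R \cup \partial R$ for some $Z$-wave $(R,W)$ in the collection.
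\end{defn}

We will be looking for vertices whose deletion does not enlarge $\Sp(Z)$. For a single vertex there is a simple criterion.

\begin{lem} \label{lem:one_vertex}
If $y \notin Z$ is not $Z$-covered, then $\Sp(Z+y) \subseteq \Sp(Z)$.
\end{lem}
\begin{proof}
Let $P$ be a spare path for a $(Z+y)$-wave, and apply Lemma \ref{lem:exchange}. If $y \in \partial R'$, then (1) of that lemma shows that $y$ is $Z$-covered. So $y \notin \partial R'$, and $(R',W')$ is a $Z$-wave for which $P$ is spare.
\end{proof}

\section{Deleting a path} \label{sec:path}

In this section we prove a variant of the safe path theorem of Aharoni and Berger \cite[Theorem 6.1]{ab09}. The class $T$ and the countable closure argument below are adapted from their proof. The additional difficulty is that the wave we construct has to lie in $\M$, whereas quantification over $\M$ is not available inside $\M$.

Let $Z$ be a set of vertices and let $t_0,\dots,t_n$ be a path which avoids $Z$. An \emph{obstacle} to this path over $Z$ is a $(Z \cup F)$-wave $(R,W)$ such that $t_k \in R \cup \partial R$, for some $k \geq 1$ and some $F$ with $t_0 \in F \subseteq \{t_0,\dots,t_{k-1}\}$.

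Until Theorem \ref{thm:upper}, we assume $\CP$. Let $G$ code the web and the global well-ordering. Fix $H$ and $\M$ as in Proposition \ref{prop:model}, where $\eta(x,(Z,a),Y)$ says: if $x$ is a path from $a$ to $B$ which avoids $Z$, then $Y$ is an obstacle to $x$ over $Z$. Unless stated otherwise, $\Sp$ and ``covered'' refer to $\M$.

\begin{prop} \label{prop:path}
Let $Z$ be a set of vertices and let $a \notin Z$ be a vertex. Then either some path from $a$ to $B$ avoids $Z$ and has no obstacle over $Z$ in $\M$, or there is a $Z$-wave $(R,W) \in \M$ such that $a \in R \setminus V(W)$.
\end{prop}
\begin{proof}
Suppose that the first alternative fails. By (M3), there is some $\M_e$ which satisfies (M1) and contains an obstacle to every such path. In this proof, $\Sp$ and ``covered'' refer to $\M_e$. Everything we construct will be elementary in $H^e$ and $G$, and will therefore lie in $\M$.

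Define vertices $t_\alpha$ by recursion on $\Ord$, starting with $t_0 = a$. Let $t_\alpha$ be the least new vertex outside $Z$ which has an in-neighbor in $\{t_\beta : \beta < \alpha\}$ and is not $(Z \cup F)$-covered for any finite $F$ with $a \in F \subseteq \{t_\beta : \beta < \alpha\}$. Stop if there is none. Let $T$ be the class of all $t_\alpha$. In the following, $F$ and $F'$ range over finite subsets of $T$ which contain $a$. We establish four properties of $T$.

\smallskip
(T1) \emph{$T \cap B = \emptyset$.} Otherwise there is a path from $a$ to $B$ whose vertices enter $T$ in order. By construction, it has no obstacle in $\M_e$.

\smallskip
(T2) \emph{Each $y \in \partial T \setminus Z$ is $(Z \cup F)$-covered for some $F$.} Otherwise $y$ is eligible at every sufficiently late stage. Its predecessors in the global well-ordering form a set, so it is eventually chosen.

\smallskip
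(T3) \emph{No $t \in T \setminus \{a\}$ has an in-neighbor in $\Sp(Z \cup F)$.} Applying Lemma \ref{lem:one_vertex} to the elements of $F$ in the order in which they enter $T$, we get $\Sp(Z \cup F) \subseteq \Sp(Z+a)$. So such a $t$ would be $(Z+a)$-covered.

\smallskip
(T4) \emph{If $F \subseteq F'$ and $(R,W) \in \M_e$ is a $(Z \cup F)$-wave, then there is a $(Z \cup F')$-wave in $\M_e$ with the same $R$.} By induction, we may assume that $F' = F+t$ with $t \notin F$. Note that $t \notin A$, since $t$ has an in-neighbor. If $t \notin V(W)$, we keep $W$. If $t$ is the last vertex of a path in $W$, we discard that path.

Otherwise $t$ is an inner vertex of some $P \in W$, with last vertex $y$. Then $(R,W \setminus \{P\})$ is a $((Z \cup F')+y)$-wave, and the part of $P$ before $t$ is spare for it. Apply Lemma \ref{lem:exchange}. If $y \notin \partial R'$, then $(R',W')$ is a $(Z \cup F')$-wave, so the predecessor of $t$ on $P$ lies in $\Sp(Z \cup F')$. This contradicts (T3). So $y \in \partial R'$, and (2) of that lemma with $q = y$ gives the required linkage.

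\smallskip
Let $(R_F,W_F)$ be the union of all $(Z \cup F)$-waves in $\M_e$. By (T4), $R_F \subseteq R_{F'}$ whenever $F \subseteq F'$. Define
\[ R_\infty = \bigcup_F R_F \qquad \text{and} \qquad Q = (T \setminus R_\infty)+a. \]
For each $F$, choose $F = F_0 \subseteq F_1 \subseteq \cdots$ such that $F_n \setminus Q \subseteq R_{F_{n+1}}$, and let $R^F = \bigcup_n R_{F_n}$. No vertex in $\partial R^F \setminus (Z \cup Q)$ lies in any $F_n$. So Lemma \ref{lem:union}, applied to the waves $(R_{F_n},W_{F_n})$, gives a linkage $W^F$ in $R^F$ onto $\partial R^F \setminus (Z \cup Q)$. It avoids $Z+a$ because every $W_{F_n}$ does. It avoids the rest of $Q$ because $R^F \subseteq R_\infty$. Hence $(R^F,W^F)$ is a $(Z \cup Q)$-wave.

The union of these waves over all $F$ is a $(Z \cup Q)$-wave $(R_\infty,W)$. Let $R = R_\infty \cup T = R_\infty \cup Q$. By (T1), $R \cap B = \emptyset$. By (T2), $\partial R \setminus Z = \partial R_\infty \setminus (Z \cup Q)$. So $(R,W)$ is a $Z$-wave, and $a \in R \setminus V(W)$.
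\end{proof}

\section{Deleting an infinite set} \label{sec:set}

Proposition \ref{prop:path} will allow us to delete finitely many paths, one at a time. To get past limit stages, we show that deleting a sufficiently closed set does not enlarge $\Sp$. This takes the place of the arguments with stationary sets in \cite{ans83,a84,ab09}. The idea of singling out \emph{popular} vertices, which can be reached in many disjoint ways, comes from those papers; see also Jo\'o \cite{joo24}. Here popularity is defined as a greatest fixed point, and the stages of the dual induction tell us what to close under.

A \emph{bound} $\theta$ is an uncountable regular cardinal or the symbol $\infty$. A set is \emph{$\theta$-small} if it has size less than $\theta$. Every set is $\infty$-small.

\begin{defn}
Fix a set $Z$ of vertices and a bound $\theta$. A \emph{gadget} is a tuple $(S,R,W,P)$ such that $S$ is a $\theta$-small set of vertices disjoint from $Z$, $(R,W) \in \M$ is a $(Z \cup S)$-wave, and $P$ is a spare path for it. The gadget \emph{feeds} $q$ if the last vertex of $P$ is an in-neighbor of $q$. It \emph{avoids} $U$ if $U$ is disjoint from $V(W) \cup V(P)$.
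\end{defn}

Using indices, we may treat gadgets as sets. Consider the following formula $\phi(q,X)$, which is elementary in $H$ and $G$ and positive in $X$:
\begin{quote}
there is a $\theta$-small set $U$ of vertices such that $S \cap X \neq \emptyset$ for every gadget $(S,R,W,P)$ which feeds $q$ and avoids $U$.
\end{quote}
Let $I$ and $\preceq$ be given by Corollary \ref{cor:stages}. For $q \in I$, let $U_{Z,\theta}(q)$ be the least $U$ which witnesses $\phi(q,\{q' : q' \prec q\})$. For $q \notin I$, let $U_{Z,\theta}(q) = \emptyset$. Formally, we apply the corollary once, to triples $(Z,\theta,q)$. Thus $U_{Z,\theta}(q)$ is a single class function of $Z$, $\theta$, and $q$.

Call a vertex \emph{popular} if it is not in $I$, and call a gadget \emph{popular} if every vertex in its set $S$ is. Since $I$ is a fixed point, every popular vertex is fed by a popular gadget which avoids any given $\theta$-small set.

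\begin{lem} \label{lem:popular}
If $(S_0,R_0,W_0,P_0)$ is a popular gadget, then the last vertex of $P_0$ lies in $\Sp(Z)$.
\end{lem}
\begin{proof}
We extend the given gadget to a well-ordered sequence of popular gadgets $(S_i,R_i,W_i,P_i)$. Once the $i^{\text{th}}$ gadget has been chosen, let $K_i$ be the least set which contains $V(P_i)$ and contains all vertices of every path in $\bigcup_{j \leq i} W_j$ that it meets. Each vertex lies on at most one path in each $W_j$, so $|K_i| \leq |i|+\aleph_0$.

We proceed in $\omega$ rounds, with the given gadget making up round $0$. In round $n+1$, we go through the vertices $q$ which lie in the sets $S_j$ from round $n$. For each one, we append a popular gadget which feeds $q$ and avoids all of the sets $K_j$ defined so far. By the choice of $\theta$, the union of those sets is always $\theta$-small. By (M2), the whole sequence lies in $\M$.

Let $R = \bigcup_i R_i$ and $Q = \bigcup_i S_i$. For each $q \in Q$, fix some $i(q) > 0$ such that gadget $i(q)$ was chosen for $q$. Every path in every $W_j$ lies either inside or outside each $K_i$. For $j \leq i$ this holds by the definition of $K_i$, and for $j > i$ it holds because $W_j$ avoids $K_i$. Since $P_i$ avoids $K_j$ for $j < i$, it follows that the $K_i$ are pairwise disjoint.

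Form a new web by deleting all edges which enter $Q$ and adding $Q$ to $A$. From each $W_i$, discard the paths which end in $Q$, and shorten each remaining path which meets $Q$ so that it starts at its last vertex in $Q$. This turns each $(R_i,W_i)$ into a $Z$-wave of the new web.

For each $i$, take the union of these waves with the $i^{\text{th}}$ one moved to the front. By Lemma \ref{lem:union}, we obtain a linkage $L_i$ in $R$ onto $\partial R \setminus (Z \cup Q)$ in the new web, which meets $R_i$ only in $V(W_i)$. Hence $L_i$ is disjoint from $P_i$. Also, $L_i$ only uses edges of the $W_j$, so each of its paths lies inside or outside each $K_j$.

Let $L$ consist of the paths in $L_i$ which lie inside $K_i$, for every $i$, together with the paths in $L_0$ which lie outside all of the $K_i$. Then $L$ is again a linkage in $R$ onto $\partial R \setminus (Z \cup Q)$ in the new web, and it is disjoint from every $P_i$.

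Now return to the original web. If a path in $L$ starts at some $q \in Q$, we prefix it with $P_{i(q)}$. If $q \in Q \cap \partial R$, then $q$ lies neither on $L$ nor on any $P_i$, and we add the path consisting of $P_{i(q)}$ followed by $q$. The result is a linkage in $R$ onto $\partial R \setminus Z$ which avoids $Z$ and $P_0$. It lies in $\M$ by (M1). So $P_0$ is spare for a $Z$-wave in $\M$.
\end{proof}

\begin{prop} \label{prop:closed}
Let $N$ be a $\theta$-small set of vertices such that $U_{Z,\theta}(q) \subseteq N$ for all $q \in N$. Then $\Sp(Z \cup N) \subseteq \Sp(Z)$.
\end{prop}
\begin{proof}
Suppose that $P$ is spare for a $(Z \cup N)$-wave in $\M$, and that its last vertex is not in $\Sp(Z)$. Obtain $(R',W')$ from Lemma \ref{lem:exchange}, and let $S = (\partial R' \cap N) \setminus Z$. Then $(S,R',W',P)$ is a gadget. By Lemma \ref{lem:popular}, $S \cap I \neq \emptyset$. Let $q$ be $\preceq$-minimal in $S \cap I$.

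By Lemma \ref{lem:exchange}(1), $\M$ contains a linkage in $R'$ onto $(\partial R' \setminus (Z \cup N))+q$. Let $P''$ be the part before $q$ of the path which ends at $q$, and let $W''$ consist of the other paths. Then $(S,R',W'',P'')$ is a gadget which feeds $q$. It avoids $N$, so it avoids $U_{Z,\theta}(q)$. Therefore $S$ contains some $q' \prec q$, a contradiction.
\end{proof}

\section{Reducing Menger's theorem to $\LFP$} \label{sec:upper}

Apply Lemma \ref{lem:union} to all $\emptyset$-waves in $\M$, ordered by their indices. Denote the resulting objects by $R^\ast$, $\pi^\ast$, and $P^\ast_v$. Define
\[ A^\ast = (A \setminus R^\ast) \cup \partial R^\ast. \]
Every path from $A$ to $B$ meets $A^\ast$, namely in its first vertex outside $R^\ast$. The paths $P^\ast_v$ for $v \in \partial R^\ast$, together with the one-vertex paths in $A \setminus R^\ast$, lead disjointly from $A$ onto $A^\ast$. So in order to solve the web, it suffices to find pairwise disjoint paths to $B$ which avoid $R^\ast$, one starting at each vertex of $A^\ast$.

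\begin{defn}
A set $Z$ of vertices is \emph{forward closed} if $\pi^\ast(v) \in Z$ implies that $v \in Z$. It is \emph{good} if it is forward closed and $\Sp(Z) \cap A^\ast = \emptyset$.
\end{defn}

The empty set is good, because $\Sp(\emptyset) \subseteq R^\ast$. Adding vertices outside $R^\ast$ to a forward closed set keeps it forward closed.

\begin{lem} \label{lem:approx}
If $Z$ is forward closed and $Y \subseteq R^\ast \cup \partial R^\ast$ is finite, then there is a $Z$-wave $(R_0,W_0) \in \M$ such that $R_0 \subseteq R^\ast$ and $Y \subseteq R_0 \cup \partial R_0$.
\end{lem}
\begin{proof}
For sufficiently large $e$, the union of the $\emptyset$-waves in $\M_e$ covers $Y$. This union lies in $\M$. The indices for $\M_e$ form an initial segment of all indices, so its paths are of the form $P^\ast_v$. Any such path which meets $Z$ must end in $Z$. Discard those paths.
\end{proof}

\begin{lem} \label{lem:absorb}
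Let $Z$ be good, let $a,v \in A^\ast \setminus Z$, and let $(R_1,W_1) \in \M$ be a $Z$-wave or a $(Z+a)$-wave. Then $v \notin R_1 \setminus V(W_1)$.
\end{lem}
\begin{proof}
Suppose otherwise. Apply Lemma \ref{lem:approx} to $\{a,v\} \setminus A$. Then each of $a$ and $v$ either lies in $A \setminus R_0$ or is the last vertex of a path in $W_0$. Apply Lemma \ref{lem:union} to $(R_0,W_0)$ and $(R_1,W_1)$, in that order, obtaining $R$, $\pi$, and paths $P_w$. Every $w \in \partial R \setminus Z$ lies on $W_0$ or $W_1$; if $w = a$, this holds because $a \notin A$. So the paths $P_w$ for these $w$ make $R$ into a $Z$-wave in $\M$.

If $v \in A$, then $v$ lies on neither $W_0$ nor $W_1$, so the one-vertex path at $v$ is spare. Otherwise $v$ is active at level $0$. It is not a value of $\pi$, since it has no successor in $W_0$ or $W_1$. So $P_v$ is spare. In both cases $v \in \Sp(Z)$, contradicting that $Z$ is good.
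\end{proof}

\begin{lem} \label{lem:step}
If $Z$ is good and $a \in A^\ast \setminus Z$, then there is a path $P$ from $a$ to $B$ which avoids $Z \cup R^\ast$ and meets $A^\ast$ only in $a$, such that $Z \cup V(P)$ is good.
\end{lem}
\begin{proof}
Lemma \ref{lem:absorb} shows that $\Sp(Z+a) \cap A^\ast = \emptyset$. With $v = a$, it also rules out the second alternative in Proposition \ref{prop:path}. So some path $P$ from $a$ to $B$ avoids $Z$ and has no obstacle in $\M$.

The vertices of $P$ after $a$ do not lie in $A$. They are not $(Z+a)$-covered, so by Lemma \ref{lem:approx} for $Z+a$, they do not lie in $R^\ast \cup \partial R^\ast$. In particular, $Z \cup V(P)$ is forward closed. By applying Lemma \ref{lem:one_vertex} to these vertices in order, we get $\Sp(Z \cup V(P)) \subseteq \Sp(Z+a)$.
\end{proof}

For sets $Z \subseteq Z'$ of vertices, write $Z \sqsubseteq Z'$ if there is a set of pairwise disjoint paths to $B$, lying in $Z' \setminus (Z \cup R^\ast)$, whose first vertices are exactly the elements of $A^\ast \cap (Z' \setminus Z)$. If $\langle Z_i \rangle_{i \leq \delta}$ is a continuous chain with $Z_i \sqsubseteq Z_{i+1}$ for all $i < \delta$, then $Z_0 \sqsubseteq Z_\delta$.

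What remains is an induction on cardinals of a familiar kind (compare \cite{soukup11,joo23}). In the singular case we close under all of the relevant functions at once, as in Shelah's singular compactness theorem \cite{shelah75}.

\begin{lem} \label{lem:cardinals}
Let $\lambda$ be an infinite cardinal. If $Z$ is good and $Y$ is a set of at most $\lambda$ vertices, then there is a set $N \supseteq Y$ of at most $\lambda$ vertices such that $Z \cup N$ is good and $Z \sqsubseteq Z \cup N$.
\end{lem}
\begin{proof}
The statement is elementary in the classes we have fixed, so we may use induction on $\lambda$. For an infinite cardinal $\mu$, let $\mu^+$ be the next cardinal, or $\infty$ if there is none.

\underline{Case 1.} $\lambda = \aleph_0$. Starting from $Y$, we build a countable set $N$ and a list of paths in $\omega$ steps, attending to each vertex of $N$ at some step. When we attend to $q$, we add $U_{Z,\lambda^+}(q)$ to $N$, along with the vertex $v$ such that $\pi^\ast(v) = q$, if there is one. Let $Z'$ consist of $Z$ and the vertices of the finitely many paths listed so far. If $q \in A^\ast \setminus Z'$, we apply Lemma \ref{lem:step} to $Z'$ and $q$, list the resulting path, and add its vertices to $N$. Thus $Z'$ is good at every step.

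The listed paths witness that $Z \sqsubseteq Z \cup N$. The set $Z \cup N$ is forward closed, so it is good by Proposition \ref{prop:closed}.

In the remaining cases, we may assume that $Y = \{y_\xi : \xi < \lambda\}$. For each infinite cardinal $\mu$ and each vertex $q$, enumerate $U_{Z,\mu^+}(q)+q$ as $\{u_\mu(q,\xi) : \xi < \mu\}$. We build a continuous chain $\langle N_i \rangle_{i \leq \mathrm{cf}(\lambda)}$, starting with $N_0 = \emptyset$, such that each $Z \cup N_i$ is good and $Z \cup N_i \sqsubseteq Z \cup N_{i+1}$. Its last term will be $N$.

At step $i$, we specify a set $Y_i$ of size less than $\lambda$. We apply the induction hypothesis for $|Y_i|+\aleph_0$ to $Z \cup N_i$ and $Y_i$, and add the result to $N_i$ to obtain $N_{i+1}$. At a limit $j$, the set $Z \cup N_j$ is forward closed. By Proposition \ref{prop:closed}, it is good provided that $N_j$ is $\theta$-small and closed under $U_{Z,\theta}$ for some bound $\theta$.

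\underline{Case 2.} $\lambda$ is uncountable and regular. Let $Y_i$ consist of $y_i$, the elements of $U_{Z,\lambda}(q)$ for $q \in N_i$, and the vertices $u_\lambda(q,\xi)$ for $q \in N_i$ and $\xi < i$. By regularity, $Y_i$ and $N_i$ have size less than $\lambda$ for all $i < \lambda$. We may take $\theta = \lambda$ at limits $j < \lambda$, and $\theta = \lambda^+$ at $j = \lambda$.

\underline{Case 3.} $\lambda$ is singular. Fix a continuous increasing sequence of cardinals $\langle \lambda_i \rangle_{i \leq \mathrm{cf}(\lambda)}$ which starts above $\mathrm{cf}(\lambda)$ and ends at $\lambda$. Let
\[ Y_i = \{y_\xi : \xi < \lambda_i\} \cup \{u_{\lambda_j}(q,\xi) : j \leq \mathrm{cf}(\lambda),\ q \in N_i,\ \xi < \min(\lambda_i,\lambda_j)\}. \]
By induction, $N_i$ and $Y_i$ have size at most $\lambda_i$. At each limit $j$ we may take $\theta = \lambda_j^+$.
\end{proof}

\begin{thm} \label{thm:upper}
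$\CP$ implies $\MT$.
\end{thm}
\begin{proof}
By recursion on $\Ord$, we define a continuous chain of good sets $N_i$ such that $N_0 = \emptyset$ and $N_i \sqsubseteq N_{i+1}$. Using Lemma \ref{lem:cardinals}, we arrange that $N_{i+1}$ contains $U_{\emptyset,\infty}(q)$ for all $q \in N_i$, and contains the $i^{\text{th}}$ set in the global well-ordering if that set is a vertex. At limits, $N_i$ is good by Proposition \ref{prop:closed}.

For each $i$, take the least set of paths which witnesses that $N_i \sqsubseteq N_{i+1}$. Altogether these paths are pairwise disjoint, avoid $R^\ast$, and lead from each vertex of $A^\ast$ to $B$. As we observed at the start of this section, this yields a solution.
\end{proof}

Combining Proposition \ref{prop:LFP_CP}, Theorem \ref{thm:KDT_CP}, Corollary \ref{cor:stages}, and Theorem \ref{thm:upper}, we obtain our main result.

\begin{thm} \label{thm:main}
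Over $\GBC^-$, and hence over $\GBC$, the principles $\KDT$, $\MT$, and $\LFP$ are equivalent.
\end{thm}

There is a way to state this result which also covers the countable case of K\"onig's theorem. The existence of fixed points of positive operators, not necessarily least ones, is equivalent to $\ATR_0$ in arithmetic (Avigad \cite{avigad96}) and to $\LFP$ in class theory (Sato \cite{sato15}). So in both settings, K\"onig's duality theorem is equivalent to the existence of fixed points.

\section{Computable graphs on uncountable cardinals}

Following Shore \cite{shore13}, we assume $V = L$ in this section. Let $\kappa$ be an uncountable regular cardinal. A subset of $L_\kappa$ is \emph{$\kappa$-computable in $Y$} if it is $\Delta_1$-definable with parameters over $(L_\kappa,\in,Y)$. A \emph{$\kappa$-ideal} is a nonempty collection of subsets of $L_\kappa$ which is closed under join and relative $\kappa$-computability. Two principles are equivalent in Shore's sense if they hold in the same $\kappa$-ideals.

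If a $\kappa$-ideal is closed under first-order definability, then it is a model of $\GBC^-$ with universe $L_\kappa$. Such a model is correct about well-foundedness, because $L_\kappa$ is closed under $\omega$-sequences. So the least fixed points produced by Corollary \ref{cor:stages} are the true ones.

\begin{cor} \label{cor:ideals}
$\KDT$, $\MT$, and $\LFP$ hold in the same $\kappa$-ideals.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that each of them implies closure under first-order definability. For $\LFP$, use a formula in which $X$ does not occur. For $\KDT$, and hence for $\MT$, take the forest of Theorem \ref{thm:KDT_CP} for such a formula $\chi$. It is $\kappa$-computable in the parameters of $\chi$. For any K\"onig cover $(C,M)$, $\chi(a)$ holds if and only if $\langle \chi(a) \rangle \in C$.
\end{proof}

We recall some classical facts from \cite{mos74} and \cite[Chapter VI]{barwise75}. A subset of $L_\kappa$ is \emph{inductive in $Y$} if it is a section of the least fixed point of a positive elementary operator over $(L_\kappa,\in,Y)$. It is \emph{hyperelementary in $Y$} if both it and its complement are inductive in $Y$. Let $\Ad(Y)$ be the least admissible set which has $L_\kappa$ and $Y$ as elements.
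\begin{itemize}
\item There is an inductive set $\Ok$ of which every inductive set is a section. It is not hyperelementary.
\item A subset of $L_\kappa$ is hyperelementary in $Y$ if and only if it lies in $\Ad(Y)$.
\item The stages $I_\alpha$ ($\alpha \in \Ad(Y)$) of a positive elementary induction with parameters in $\Ad(Y)$ form a $\Sigma_1$ sequence over $\Ad(Y)$, and their union is the least fixed point.
\end{itemize}

\begin{thm} \label{thm:degrees}
\leavevmode
\begin{enumerate}
\item There is a $\kappa$-computable forest such that $\Ok$ is first-order definable over $L_\kappa$ from each of its K\"onig covers.
\item Every $\kappa$-computable web has a solution which is hyperelementary in $\Ok$.
\end{enumerate}
\end{thm}
\begin{proof}
We apply the earlier sections with all subsets of $L_\kappa$ as classes, and with $<_L$ as the global well-ordering. For (1), start with the operator which defines $\Ok$. By Corollary \ref{cor:stages} and Theorem \ref{thm:hierarchy}, there is a formula $\chi$ with $\kappa$-computable parameters such that $\Ok$ is elementary in any closed pair for $\chi$. Take the forest given by Theorem \ref{thm:KDT_CP}.

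For (2), let $\Ad = \Ad(\Ok)$. The hierarchy $H$ fixed in section \ref{sec:path} is elementary in the closed pair given by Proposition \ref{prop:LFP_CP}, which is inductive. So $H \in \Ad$. The solution in Theorem \ref{thm:upper} is elementary in $H$ and any function $U$ which has $\theta$-small values $U_{Z,\theta}(q)$ and satisfies Proposition \ref{prop:closed}. It remains to find such a function in $\Ad$.

Let $I_\alpha$ be the stages of the induction on triples in section \ref{sec:set}. Consider all $Z$, $\theta$, and gadgets $(S,R,W,P)$ such that $P$ ends outside $\Sp(Z)$. They form a set in $\Ad$. By Lemma \ref{lem:popular}, for each of them there are $q \in S$ and $\alpha \in \Ad$ such that $(Z,\theta,q) \in I_\alpha$. By $\Sigma_1$-collection, a single $\alpha \in \Ad$ works for all of them.

Define $U_{Z,\theta}(q)$ as before if $(Z,\theta,q) \in I_\alpha$, and let it be empty otherwise. This function lies in $\Ad$. The proof of Proposition \ref{prop:closed} still applies, because the minimal $q$ chosen there satisfies $(Z,\theta,q) \in I_\alpha$.
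\end{proof}

\begin{cor} \label{cor:ETR}
The hyperelementary subsets of $L_\kappa$ form a model of $\GBC^- + \ETR$ in which $\KDT$ and $\MT$ fail. If $\kappa$ is inaccessible, it is a model of $\GBC + \ETR$.
\end{cor}
\begin{proof}
Every well-ordering in $\Ad(\emptyset)$ is isomorphic in $\Ad(\emptyset)$ to an ordinal, so $\ETR$ holds by $\Sigma_1$-recursion. The forest in Theorem \ref{thm:degrees}(1) has no hyperelementary K\"onig cover.
\end{proof}

We do not know the strength of $\KDT$ or $\MT$ at singular cardinals $\kappa$. In that case the small sets constructed in sections \ref{sec:set} and \ref{sec:upper} need not belong to $L_\kappa$.

\begin{thebibliography}{99}

\bibitem{a84} R.~Aharoni, K\"onig's duality theorem for infinite bipartite graphs, \emph{J. London Math. Soc. (2)} 29 (1984), 1--12.

\bibitem{a87} R.~Aharoni, Menger's theorem for countable graphs, \emph{J. Combin. Theory Ser. B} 43 (1987), 303--313.

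\bibitem{ab09} R.~Aharoni and E.~Berger, Menger's theorem for infinite graphs, \emph{Invent. Math.} 176 (2009), 1--62.

\bibitem{ams92} R.~Aharoni, M.~Magidor, and R.~A.~Shore, On the strength of K\"onig's duality theorem for infinite bipartite graphs, \emph{J. Combin. Theory Ser. B} 54 (1992), 257--290.

\bibitem{ans83} R.~Aharoni, C.~St.~J.~A.~Nash-Williams, and S.~Shelah, A general criterion for the existence of transversals, \emph{Proc. London Math. Soc. (3)} 47 (1983), 43--68.

\bibitem{avigad96} J.~Avigad, On the relationship between $\ATR_0$ and $\widehat{\mathsf{ID}}_{<\omega}$, \emph{J. Symbolic Logic} 61 (1996), 768--779.

\bibitem{barwise75} J.~Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{goh19} J.~L.~Goh, Some computability-theoretic reductions between principles around $\ATR_0$, arXiv:1905.06868.

\bibitem{hw18} J.~D.~Hamkins and W.~H.~Woodin, Open class determinacy is preserved by forcing, arXiv:1806.11180.

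\bibitem{joo23} A.~Jo\'o, The Lov\'asz--Cherkassky theorem in infinite graphs, arXiv:2311.06611.

\bibitem{joo24} A.~Jo\'o, Hindrance from a wasteful partial linkage, arXiv:2410.19583.

\bibitem{kripke75} S.~Kripke, Outline of a theory of truth, \emph{J. Philosophy} 72 (1975), 690--716.

\bibitem{mos74} Y.~N.~Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{ps76} K.-P.~Podewski and K.~Steffens, Injective choice functions for countable families, \emph{J. Combin. Theory Ser. B} 21 (1976), 40--46.

\bibitem{sato14} K.~Sato, Relative predicativity and dependent recursion in second-order set theory and higher-order theories, \emph{J. Symbolic Logic} 79 (2014), 712--732.

\bibitem{sato15} K.~Sato, Full and hat inductive definitions are equivalent in NBG, \emph{Arch. Math. Logic} 54 (2015), 75--112.

\bibitem{shafer12} P.~Shafer, Menger's theorem in $\Pi^1_1$-$\CA_0$, \emph{Arch. Math. Logic} 51 (2012), 407--423.

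\bibitem{shelah75} S.~Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, \emph{Israel J. Math.} 21 (1975), 319--349.

\bibitem{shore10} R.~A.~Shore, Reverse mathematics: the playground of logic, \emph{Bull. Symbolic Logic} 16 (2010), 378--402.

\bibitem{shore13} R.~A.~Shore, Reverse mathematics, countable and uncountable: a computational approach, in \emph{Effective Mathematics of the Uncountable}, Lecture Notes in Logic 41, Cambridge University Press, 2013.

\bibitem{sim94} S.~G.~Simpson, On the strength of K\"onig's duality theorem for countable bipartite graphs, \emph{J. Symbolic Logic} 59 (1994), 113--123.

\bibitem{soukup11} L.~Soukup, Elementary submodels in infinite combinatorics, \emph{Discrete Math.} 311 (2011), 1585--1598.

\end{thebibliography}

\end{document}
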